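\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\gn}{{\mathfrak n}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\Bscr}{{\mathcal B}}
\newcommand{\Iscr}{{\mathcal I}}
\newcommand{\Oscr}{{\mathcal O}}
\newcommand{\Uscr}{{\mathcal U}}
\newcommand{\Vscr}{{\mathcal V}}
\newcommand{\Xscr}{{\mathcal X}}
\newcommand{\ov}{\overline}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\renewcommand{\proofname}{\bf Proof}

\begin{document}
\title[Rank conditions for $\bB$-orbits of order 2]
{\bf A short proof of the rank conditions for $\bB$-orbit closures of order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xscr_2$ be the variety of strictly upper-triangular $n\times n$
matrices of square zero, and let the group $\bB$ of invertible
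upper-triangular matrices act on it by conjugation. A theorem of
A.~Melnikov says that each orbit closure is cut out of $\Xscr_2$ by
bounds on the ranks of the consecutive principal submatrices. We give a
short proof which uses only linear algebra. The involution labelling an
orbit is encoded by a word, and the word is sorted by adjacent
transpositions. Sorting preserves the rank inequalities, and for a
sorted word the orbit closure is a linear space.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\gn$ be the space of strictly upper-triangular complex $n\times n$
matrices and put $\Xscr_2=\{u\in\gn\ |\ u^2=0\}$. Let $\bB$ be the group
of invertible upper-triangular matrices. We write $g\cdot u=gug^{-1}$.
Scalars act trivially, so it does not matter whether $\bB$ is taken in
${\bf GL}_n$ or in ${\bf SL}_n$. Closures are taken in the Zariski
topology.

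The $\bB$-orbits $\Bscr_\sigma$ in $\Xscr_2$ are labelled by the set
$\bS_n^2$ of permutations $\sigma$ of $\{1,\ldots,n\}$ with
$\sigma^2=Id$ \cite{M1}. Write $\tau\leq\sigma$ if no interval $[a,b]$
contains more 2-cycles of $\tau$ than of $\sigma$. The main theorem of
Melnikov's paper \cite[Theorem 3.5]{M2} states that $\ov\Bscr_\sigma$ is
the union of the orbits $\Bscr_\tau$ with $\tau\leq\sigma$, and that it
is the zero set of an explicit ideal generated by quadrics and minors.
The purpose of this note is to give a short, self-contained proof of
this theorem (Theorem \ref{3.1}).

\subsection{}\label{1.2}
The difficulty is to show that $\tau\leq\sigma$ implies
$\Bscr_\tau\subset\ov\Bscr_\sigma$. Let us recall the known approaches.

In \cite{M2} the elements lying immediately below a given $\sigma$ are
found by a long case analysis. They are of five types, and a
degeneration is written down for each type. A.~Knutson and
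P.~Zinn-Justin \cite[\S2]{KZ} also work with the covering relations.
They use the moves of B.~Rothbach's thesis \cite{Ro}, which treats all
matrices of square zero. (We know this thesis only through the accounts
in \cite{KZ,Be}.)

M.~Boos and M.~Reineke \cite{BR} obtain the closure order for all
matrices of square zero from representation theory. They classify the
indecomposable modules over a certain algebra by covering theory, and
then apply G.~Zwara's theorem \cite{Z} on degenerations over
representation-finite algebras.

The third approach is the closest to ours. It uses minimal parabolic
subgroups, in the manner of R.~W.~Richardson and T.~A.~Springer
\cite{RS}. M.~Bender \cite{Be} and M.~Bender and N.~Perrin \cite{BP}
show that each orbit closure is swept out from a linear space by a
sequence of such subgroups; see also P.~Rudnicki and A.~Weber
\cite[\S3]{RW}. This leads to descriptions of the closure order in a
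fixed rank by means of Weyl group cosets \cite{Be,CFG}. J.~Gandini,
P.~M\"oseneder Frajria and P.~Papi \cite{GMP} identify the closure
order, in all types, with the Bruhat order on certain involutions of the
affine Weyl group. Their induction uses the lifting property of that
order and starts from an earlier theorem on abelian ideals.

\subsection{}\label{1.3}
We take the scheme of our induction from this third group of papers.
Lemmas \ref{3.3} and \ref{3.4} are elementary forms of facts found in
\cite{Be,BP,RW}, and the descents in \ref{2.3} are modelled on those of
the affine involutions in \cite{GMP}. Our contribution is Lemma
\ref{3.2}, which checks the lifting property directly on the ranks in a
few lines. With it the induction proves the rank criterion itself, for
all ranks at once. No covering relations, dimension formulas, Bruhat
orders or module categories are needed, and none of the results quoted
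above is used.

\subsection{}\label{1.4}
Section 2 sets up the notation and, for completeness, reproves the
classification of the orbits. Section 3 contains the proof of the
theorem. Section 4 records its consequence for the ideals of orbital
varieties. A short index of notation follows.

\section{\bf Geometric and Combinatorial Preliminaries}

\subsection{}\label{2.1}
Let $\sigma\in\bS_n^2$. A pair $(p,q)$ with $p<q=\sigma(p)$ is called an
{\it arc} of $\sigma$, with {\it left end} $p$ and {\it right end} $q$.
Let $E_{p,q}$ denote the matrix units and put
$$N_\sigma=\sum_{(p,q)\ {\rm an\ arc\ of}\ \sigma}E_{p,q}\in\Xscr_2,
\qquad \Bscr_\sigma=\bB\cdot N_\sigma .$$

For $1\leq a<b\leq n$ let $\pi_{a,b}(u)$ be the submatrix of $u$ with
rows and columns $a,\ldots,b$, and let $R_u(a,b)$ be its rank. Put
$R_u(a,b)=0$ for $a\geq b$. Since $\pi_{a,b}$ is multiplicative on
upper-triangular matrices, $R_u$ is constant on $\bB$-orbits.

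Set $R_\sigma=R_{N_\sigma}$. Then $R_\sigma(a,b)$ is the number of arcs
of $\sigma$ inside $[a,b]$. Hence for $a<b$ one has
\begin{align}
R_\sigma(a,b)-R_\sigma(a+1,b)&=
\begin{cases}1,&\text{if } a<\sigma(a)\leq b,\\
0,&\text{otherwise,}\end{cases}\label{left}\\
R_\sigma(a,b)-R_\sigma(a,b-1)&=
\begin{cases}1,&\text{if } a\leq\sigma(b)<b,\\
0,&\text{otherwise.}\end{cases}\label{right}
\end{align}
By \eqref{left}, $R_\sigma$ determines $\sigma$. So the relation
$\tau\leq\sigma$, which means $R_\tau(a,b)\leq R_\sigma(a,b)$ for all
$a,b$, is a partial order on $\bS_n^2$.

\subsection{}\label{2.2}
The following normal form is due to S.~Barannikov \cite{Ba} and to
Melnikov \cite{M1}. We give the usual proof by elimination.

\begin{prop}
$\Xscr_2=\coprod\limits_{\sigma\in\bS_n^2}\Bscr_\sigma$.
\end{prop}

\begin{proof}
The orbits are distinct because the functions $R_\sigma$ are distinct.
Let $u\in\Xscr_2$, and let $F_p$ be the span of the standard vectors
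$e_1,\ldots,e_p$. We need $\sigma\in\bS_n^2$ and vectors
$f_p\in F_p\setminus F_{p-1}$ such that $u$ has matrix $N_\sigma$ in the
basis $f_1,\ldots,f_n$. This is trivial for $n=1$. By induction choose
such $\tau$ and $f_1,\ldots,f_{n-1}$ for the restriction of $u$ to
$F_{n-1}$.

The vector $ue_n$ lies in $F_{n-1}\cap\ker u$. So it is a combination of
those $f_p$ for which $p$ is a left end or a fixed point of $\tau$. The
former lie in $uF_{n-1}$. Thus there is $f_n\in e_n+F_{n-1}$ such that
$uf_n$ involves only $f_p$ with $p$ fixed by $\tau$. If $uf_n=0$, take
$\sigma=\tau$. Otherwise let $p$ be the largest index occurring in
$uf_n$, replace $f_p$ by $uf_n$, and add the arc $(p,n)$ to $\tau$.
\end{proof}

\subsection{}\label{2.3}
Attach to $\sigma\in\bS_n^2$ the word $w_\sigma(1),\ldots,w_\sigma(n)$,
where
$$w_\sigma(p)=\begin{cases}
\sigma(p)-n-1,&\text{if $p$ is a left end,}\\
0,&\text{if $p$ is fixed,}\\
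\sigma(p),&\text{if $p$ is a right end.}\end{cases}$$
Thus left ends carry negative letters, right ends carry positive
letters, and two letters of the same sign compare as the partners
$\sigma(p)$ do. Call $i<n$ a {\it descent} of $\sigma$ if
$w_\sigma(i)>w_\sigma(i+1)$.

Let $s_i$ denote the transposition of $i$ and $i+1$, and also its
permutation matrix. Define {\it sorting at $i$} by
$$\sigma^{(i)}=\begin{cases}
s_i\sigma s_i,&\text{if $i$ is a descent of $\sigma$,}\\
\sigma,&\text{otherwise.}\end{cases}$$
For example, $\sigma=(1,5)(2,3)\in\bS_5^2$ has the word $(-1,-3,2,0,1)$
and the descents $1$ and $3$. Sorting at $3$ gives $(1,5)(2,4)$. Sorting
this at $1$ gives $(1,4)(2,5)$, whose word $(-2,-1,0,1,2)$ has no
descents.

If $i$ is a descent of $\sigma$, then $(i,i+1)$ is not an arc. So $s_i$
preserves the order of the two ends of each arc, and the $i$-th and
$(i+1)$-th letters of $s_i\sigma s_i$ are $w_\sigma(i+1)$ and
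$w_\sigma(i)$ respectively. Also, $s_i$ preserves every interval $[a,b]$
with $a\neq i+1$ and $b\neq i$. Therefore, for all $\sigma$ and $i$:
\begin{itemize}
\item[(i)] $i$ is not a descent of $\sigma^{(i)}$;
\item[(ii)] $N_{\sigma^{(i)}}$ equals $N_\sigma$ or $s_i\cdot N_\sigma$;
\item[(iii)] $R_{\sigma^{(i)}}(a,b)=R_\sigma(a,b)$ whenever $a\neq i+1$
and $b\neq i$.
\end{itemize}

\section{\bf $\bB$-orbit closures in $\Xscr_2$}

\subsection{}\label{3.1}
As in \cite[3.4]{M2}, let $\Iscr_\sigma\subset\Co[\gn]$ be the ideal
generated by the entries of $u^2$ and, for all $a<b$, the minors of size
$R_\sigma(a,b)+1$ of $\pi_{a,b}(u)$. Its zero set is
$$\Vscr_\sigma=\{u\in\Xscr_2\ |\ R_u(a,b)\leq R_\sigma(a,b)
\text{ for all }a<b\}.$$

\begin{theorem}[Melnikov]
For every $\sigma\in\bS_n^2$,
$$\ov\Bscr_\sigma=\Vscr_\sigma=\coprod_{\tau\leq\sigma}\Bscr_\tau .$$
\end{theorem}

We prove this in \ref{3.5}, after three lemmas.

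\subsection{}\label{3.2}
The first lemma is the lifting property.

\begin{lemma}
If $\tau\leq\sigma$, then $\tau^{(i)}\leq\sigma^{(i)}\leq\sigma$ for
every $i<n$.
\end{lemma}

\begin{proof}
By \ref{2.3}(i),(iii), both inequalities are cases of the following
claim: {\it if $i$ is not a descent of $\eta$, and
$R_\eta(a,b)\leq R_\rho(a,b)$ whenever $a\neq i+1$ and $b\neq i$, then
$\eta\leq\rho$.} Two families of intervals have to be checked.

Consider $[i+1,b]$ with $b>i+1$, and use \eqref{left}. If no arc of
$\eta$ in this interval starts at $i+1$, then
$$R_\eta(i+1,b)=R_\eta(i+2,b)\leq R_\rho(i+2,b)\leq R_\rho(i+1,b).$$
If one does, then $w_\eta(i)\leq w_\eta(i+1)<0$. Hence
$i<\eta(i)\leq\eta(i+1)\leq b$, and
$$R_\eta(i+1,b)=R_\eta(i,b)-1\leq R_\rho(i,b)-1\leq R_\rho(i+1,b).$$

Consider $[a,i]$ with $a<i$, and use \eqref{right}. If no arc of $\eta$
in this interval ends at $i$, then
$$R_\eta(a,i)=R_\eta(a,i-1)\leq R_\rho(a,i-1)\leq R_\rho(a,i).$$
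If one does, then $0<w_\eta(i)\leq w_\eta(i+1)$. Hence
$a\leq\eta(i)\leq\eta(i+1)<i+1$, and
\[R_\eta(a,i)=R_\eta(a,i+1)-1\leq R_\rho(a,i+1)-1\leq R_\rho(a,i).
\qedhere\]
\end{proof}

\subsection{}\label{3.3}
Let $\bP_i$ be the group of invertible matrices whose entries below the
diagonal vanish, except possibly the entry $(i+1,i)$. It contains $\bB$
and $s_i$, and it is an open subset of a vector space.

\begin{lemma}
If $i$ is a descent of $\sigma$, then $\ov\Bscr_\sigma$ is stable under
$\bP_i$.
\end{lemma}

\begin{proof}
Put $N=N_\sigma$. We first find a matrix $Z$ commuting with $N$. Note
that $NE_{x,y}$ is $E_{\sigma(x),y}$ if $x$ is a right end, and $0$
otherwise. Likewise $E_{x,y}N$ is $E_{x,\sigma(y)}$ if $y$ is a left
end, and $0$ otherwise.

If $w_\sigma(i)\geq 0\geq w_\sigma(i+1)$, take $Z=E_{i+1,i}$. Then
$NZ=0=ZN$. Otherwise $i$ and $i+1$ are both left ends or both right
ends, and $q=\sigma(i+1)$ is smaller than $p=\sigma(i)$. Take
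$Z=E_{i+1,i}+E_{q,p}$. Then $NZ=E_{i+1,p}=ZN$ for left ends, and
$NZ=E_{q,i}=ZN$ for right ends.

In all cases $Z^2=0$ and $Ze_i=e_{i+1}$, and $1+tZ$ is an element of
$\bP_i$ fixing $N$ for every $t\in\Co$. Let $g\in\bP_i$ satisfy
$g_{i+1,i+1}\neq 0$. The entry $(i+1,i)$ of $g(1+tZ)$ is
$g_{i+1,i}+t\,g_{i+1,i+1}$, so $g(1+tZ)\in\bB$ for a suitable $t$. Hence
$$g\cdot N=\big(g(1+tZ)\big)\cdot N\in\Bscr_\sigma .$$
Such $g$ are dense in $\bP_i$, so
$\Bscr_\sigma\subset\bP_i\cdot N\subset\ov\Bscr_\sigma$. Thus
$\ov\Bscr_\sigma$ is the closure of a $\bP_i$-orbit.
\end{proof}

\subsection{}\label{3.4}
The last lemma starts the induction.

\begin{lemma}
If $\sigma$ has no descents and $\tau\leq\sigma$, then
$N_\tau\in\ov\Bscr_\sigma$.
\end{lemma}

\begin{proof}
The word of $\sigma$ is weakly increasing. So the left ends come first,
with increasing partners, and the right ends come last. That is,
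$$\sigma=(1,n-k+1)(2,n-k+2)\cdots(k,n),\qquad 0\leq 2k\leq n.$$
For an upper-triangular $k\times k$ matrix $A$, let $M(A)$ be the
$n\times n$ matrix with $A$ in the upper right corner and zeros
elsewhere. If $A$ is invertible, then
$M(A)={\rm diag}(A,1_{n-k})\cdot N_\sigma\in\Bscr_\sigma$. By density,
$M(A)\in\ov\Bscr_\sigma$ for every upper-triangular $A$.

If $(a,b)$ is an arc of $\tau$, then $R_\sigma(a,b)\geq R_\tau(a,b)\geq
1$. So $[a,b]$ contains an arc $(p,n-k+p)$ of $\sigma$, which gives
$a\leq p\leq b-(n-k)\leq k$. Hence $N_\tau=M(A)$ for some
upper-triangular $A$.
\end{proof}

\subsection{}\label{3.5}
We can now put the pieces together.

\begin{proof}[\bf Proof of Theorem \ref{3.1}]
Since $R_u$ is constant on orbits, Proposition \ref{2.2} gives
$\Vscr_\sigma=\coprod_{\tau\leq\sigma}\Bscr_\tau$. This set is closed
and contains $\Bscr_\sigma$, so it contains $\ov\Bscr_\sigma$. As
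$\ov\Bscr_\sigma$ is $\bB$-stable, it remains to show that
$N_\tau\in\ov\Bscr_\sigma$ whenever $\tau\leq\sigma$.

We use induction on $\sigma$ in the finite ordered set $\bS_n^2$. By
Lemma \ref{3.4} we may assume that $\sigma$ has a descent $i$. Then
$\sigma^{(i)}\neq\sigma$ by \ref{2.3}(i), so Lemma \ref{3.2} gives
$\tau^{(i)}\leq\sigma^{(i)}<\sigma$. By Lemma \ref{3.3},
$\ov\Bscr_\sigma$ is stable under $s_i$, so it contains
$N_{\sigma^{(i)}}$ by \ref{2.3}(ii). Together with the induction
hypothesis this yields
$$N_{\tau^{(i)}}\in\ov\Bscr_{\sigma^{(i)}}\subset\ov\Bscr_\sigma .$$
Finally, $N_\tau$ is either $N_{\tau^{(i)}}$ or
$s_i\cdot N_{\tau^{(i)}}$, so it also lies in $\ov\Bscr_\sigma$.
\end{proof}

The only property of $\Co$ used above is that a nonempty Zariski open
subset of a vector space is dense. So the theorem and its proof hold
over every infinite field.

\section{\bf Orbital varieties of nilpotent order 2}

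\subsection{}\label{4.1}
Let $\Oscr$ be a conjugacy class of complex matrices of square zero. The
irreducible components of $\Oscr\cap\gn$ are called its orbital
varieties. As in \cite[\S4]{M2}, the theorem determines their ideals up
to radical.

\begin{cor}
For every orbital variety $\Uscr$ of $\Oscr$ there is
$\sigma\in\bS_n^2$ such that $\ov\Uscr=\Vscr_\sigma$. The ideal of
$\ov\Uscr$ is then $\sqrt{\Iscr_\sigma}$.
\end{cor}

\begin{proof}
By Proposition \ref{2.2}, $\Oscr\cap\gn$ is a finite union of orbits
$\Bscr_\sigma$. They are irreducible because $\bB$ is. Hence
$\ov\Uscr=\ov\Bscr_\sigma$ for one of them. Now apply Theorem \ref{3.1}
and the Nullstellensatz.
\end{proof}

The list of covering relations and the description by Young tableaux in
\cite{M2} are further results, which we do not reprove. Nor do we
address whether $\Iscr_\sigma$ is radical.

\bigskip
\centerline{INDEX OF NOTATION}
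\medskip
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\ref{1.1}&$\gn,\ \Xscr_2,\ \bB,\ g\cdot u,\ \bS_n^2$&
\ref{3.1}&$\Iscr_\sigma,\ \Vscr_\sigma$\\
\ref{2.1}&$N_\sigma,\ \Bscr_\sigma,\ \pi_{a,b},\ R_u,\ R_\sigma,\
\tau\leq\sigma$&
\ref{3.3}&$\bP_i$\\
\ref{2.3}&$w_\sigma,\ s_i,\ \sigma^{(i)}$&
\ref{4.1}&$\Oscr,\ \Uscr$
\end{tabular}
\end{center}

\begin{thebibliography}{GMP}

\bibitem[Ba]{Ba} S.~A.~Barannikov, {\it The framed Morse complex and its
invariants}, Adv. Soviet Math. {\bf 21} (1994), 93--115.

\bibitem[Be]{Be} M.~Bender, {\it On singularities in $B$-orbit closures
of 2-nilpotent matrices}, arXiv:1311.2424.

\bibitem[BP]{BP} M.~Bender, N.~Perrin, {\it Singularities of closures of
$B$-conjugacy classes of nilpotent elements of height 2}, Transform.
Groups {\bf 24} (2019), 741--768.

\bibitem[BR]{BR} M.~Boos, M.~Reineke, {\it $B$-orbits of 2-nilpotent
matrices and generalizations}, arXiv:1004.1996.

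\bibitem[CFG]{CFG} P.-E.~Chaput, L.~Fresse, T.~Gobet, {\it
Parametrization, structure and Bruhat order of certain spherical
quotients}, arXiv:2001.04411.

\bibitem[GMP]{GMP} J.~Gandini, P.~M\"oseneder Frajria, P.~Papi, {\it
Nilpotent orbits of height 2 and involutions in the affine Weyl group},
arXiv:1908.01337.

\bibitem[KZ]{KZ} A.~Knutson, P.~Zinn-Justin, {\it The Brauer loop scheme
and orbital varieties}, arXiv:1001.3335.

\bibitem[M1]{M1} A.~Melnikov, {\it $B$-orbits in solutions to the
equation $X^2=0$ in triangular matrices}, J. Algebra {\bf 223} (2000),
101--108.

\bibitem[M2]{M2} A.~Melnikov, {\it Description of $B$-orbit closures of
order 2 in upper-triangular matrices}, Transform. Groups {\bf 11}
(2006), 217--247; arXiv:math/0312290.

\bibitem[RS]{RS} R.~W.~Richardson, T.~A.~Springer, {\it The Bruhat order
on symmetric varieties}, Geom. Dedicata {\bf 35} (1990), 389--436.

\bibitem[Ro]{Ro} B.~Rothbach, {\it Borel orbits of $X^2=0$ in
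$\mathfrak{gl}_n$}, Ph.D. thesis, University of California, Berkeley,
2009.

\bibitem[RW]{RW} P.~Rudnicki, A.~Weber, {\it Characteristic classes of
Borel orbits of square-zero upper-triangular matrices},
arXiv:2108.03598.

\bibitem[Z]{Z} G.~Zwara, {\it Degenerations for modules over
representation-finite algebras}, Proc. Amer. Math. Soc. {\bf 127}
(1999), 1313--1322.

\end{thebibliography}
\end{document}
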